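\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\RO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\pa}{\mathrm{par}}
\newcommand{\eps}{\varepsilon}

\title{The Price of the Pebbling Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proof of space asks a prover to store the hash labels of a graph and to reveal a few of them on request. Security is usually argued by \emph{pebbling}, which assumes that a cheating prover stores whole labels and nothing else. For parallel time this assumption is known to be harmless. For total work it is false: storing XORs of labels was recently shown to save a polynomial factor. This leaves open what a pebbling bound on total work guarantees against a general prover.

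We answer this question. On every directed acyclic graph, a random-oracle prover that stores $s$ words and makes $T$ queries can be replaced by a pebbling that stores $O(s\cdot\min\{s,\sqrt T\})$ labels and does work $(1+\eps)T$, for any fixed $\eps>0$. For all $s$ and $T$, this is optimal up to a factor $\min\{s,\sqrt T\}^{o(1)}$. A proof against $p$ pebbles therefore always certifies $\Omega(\sqrt p)$ words of storage, and in general it certifies no more than $p^{1/2+o(1)}$.

We also consider the sum of storage and work on $N$-node graphs. Here pebbling overstates the cost by a factor of at most $O(N^{1/3})$, and on the butterfly it overstates it by $\Omega(N^{1/16})$. The latter gap extends to data-dependent memory-hard functions, where the best previous gap was about $N^{0.029}$.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}
Proofs of space let a party show that it has dedicated storage to a task. They were introduced by Dziembowski, Faust, Kolmogorov and Pietrzak \cite{DFKP} as an alternative to proofs of work, and a descendant of their construction \cite{Fisch} is deployed in the Filecoin blockchain.

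The graph-based constructions have two phases. First, the prover labels each node of a directed acyclic graph (DAG) by hashing the labels of its parents, and commits to the result. Later, a verifier repeatedly asks for the labels of random nodes. A prover that erases its labels can always recompute them, so security means that erasing is \emph{expensive}. The expense can be measured by \emph{parallel time}, which matters when the verifier enforces a deadline, or by \emph{total work}, which matters when the prover weighs the price of hashing against the price of storage.

\paragraph{Does a cheating prover need to store \emph{labels}?}
Most analyses assume that it does \cite{DFKP,RenDevadas,Fisch,Reyzin}. The prover's memory is then a set of pebbles on the graph, and security becomes a combinatorial statement. We call this the \emph{pebbling assumption}. Pietrzak \cite{Pietrzak} proved that it loses essentially nothing for parallel time.

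Total work behaves differently. The XOR of many labels occupies one word, and it yields any one of them once the others are known. A single word can thus stand in for different pebbles under different challenges. Alwen et al.\ \cite{ACKKPT} observed that this helps by a constant factor. De Rezende, Engstr\"om and Reyzin \cite{dRER} separated the two models asymptotically, and Marszalik \cite{Marszalik} made the gap polynomial. These results say that pebbling can be wrong, but they put no limit on the error. For all they show, a graph that is hard for $p$ pebbles might be easy with a few words of cleverly encoded storage.

\paragraph{Our Results in a Nutshell:}
We give a pebbling reduction that preserves total work, and we show that its loss in storage is essentially the best possible. The loss is \emph{quadratic}: $s$ words of arbitrary storage can always be replaced by $O(s^2)$ pebbles, and sometimes $s^{2-o(1)}$ pebbles are needed. The upper bound does not depend on the size, depth or in-degree of the graph.

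\subsection{Modeling a Proof of Space}
We model the hash function as a random oracle with $w$-bit outputs, and we call $w$ bits a \emph{word}. We compare two kinds of provers.
\begin{itemize}
\item {\bf The general prover} keeps an arbitrary string of $s$ words from the first phase. Given a challenge, it makes at most $T$ oracle queries and outputs the requested labels. Only the queries are counted, and all other computation is free.
\item {\bf The pebbling prover} keeps the labels of a set $P$ of nodes. Given a challenge, it must recompute every node that reaches the challenge along a path avoiding $P$. These nodes form the \emph{footprint} of the challenge, and their number is the prover's work.
\end{itemize}
Either prover may commit to some incorrect labels. As is customary, the pebbling prover receives those nodes for free.

\subsection{The Main Theorem}
\begin{theorem}[The price of the pebbling assumption, informal; see Theorems~\ref{thm:reduction} and~\ref{thm:tight}]
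\label{thm:informal}
Let $r:=\min\{s,\sqrt T\}$.
\begin{enumerate}
\item \textbf{Soundness.} Fix $\eps>0$. For every DAG and every general prover with $s$ words and $T$ queries, there is one set of $O(sr)$ pebbles under which every challenge that the prover answers has a footprint of size at most $(1+\eps)T$.
\item \textbf{Optimality.} For every $\gamma>0$ there is a $\delta>0$ with the following property. Whenever $r$ is large, some DAG of in-degree two admits a general prover with $s$ words and $T$ queries, while every set of $sr^{1-\gamma}$ pebbles leaves half of the challenges with a footprint of size at least $r^\delta T$.
\end{enumerate}
\end{theorem}

The theorem has two regimes, shown in Table~\ref{tab:main}. In the first, a stored word can be worth about as many pebbles as there are stored words. In the second, its worth is capped by the square root of the work.

\begin{table}[h!]
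\centering
\caption{Pebbles Needed to Keep the Work below $2T$}
\label{tab:main}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Regime} & \textbf{Condition} & \textbf{Always enough} & \textbf{Sometimes needed}\\ \hline
Small storage & $s\le\sqrt T$ & $O(s^2)$ & $s^{2-o(1)}$\\ \hline
Large storage & $s\ge\sqrt T$ & $O(s\sqrt T)$ & $s\,T^{1/2-o(1)}$\\ \hline
\end{tabular}
\end{table}

\paragraph{The Butterfly.}
The extremal example is the ordinary butterfly graph. On $N$ nodes, a pebbling prover needs either $\Omega(N/\log N)$ pebbles or $\Omega(N/\log N)$ work. A general prover can store $N^{1/2+\gamma}$ XORs of labels and answer every challenge with $N^{1-\delta}$ queries, where $\delta=\delta(\gamma)>0$.

\subsection{Saving Storage and Work Together}
The prover behind Theorem~\ref{thm:informal} saves a great deal of storage and only a little work. One may instead charge for the sum of the two, as in \cite{Marszalik}. This sum is closely related to the cumulative memory cost used for memory-hard functions.

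\begin{theorem}[Combined cost, informal; see Theorem~\ref{thm:sum} and Corollary~\ref{cor:mhf}]
On $N$-node graphs, pebbling overstates the sum of storage and work by a factor of at most $O(N^{1/3})$. On the butterfly it overstates the sum by $\Omega(N^{1/16})$. There is also a data-dependent memory-hard function whose dynamic pebbling cost exceeds its true cumulative memory cost by $\Omega(N^{1/16})$.
\end{theorem}

The exponent $1/16=0.0625$ improves on the exponent $0.029$ of \cite{Marszalik}. There, each missing label is recovered from a single stored XOR. We use a linear code in which many stored words are combined.

\subsection{Conclusions and Discussion}
\paragraph{What a Pebbling Proof Certifies.}
Every pebbling lower bound on total work now implies a lower bound against all random-oracle provers (Corollary~\ref{cor:transfer}). Nearly all of the work bound survives, and at least the square root of the storage bound survives. A stronger guarantee must use some property of the graph beyond its pebbling hardness.

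\paragraph{What Remains Open.}
We do not attack any deployed construction, and for particular graphs pebbling may be far more accurate than in the worst case. We do not determine the exponent for the combined cost, which we only place between $1/16$ and $1/3$. Finally, our reduction concerns a state prepared once. It does not cover a memory-hard function whose evaluator keeps changing its state.

\subsection{Related Work}
\paragraph{Pebbling reductions.}
Extracting pebbles from an oracle algorithm by predicting labels goes back to Dwork, Naor and Wee \cite{DNW}. Alwen and Serbinenko \cite{AS} used it for data-independent memory-hard functions. The idea of running the algorithm on many challenges from the same state is due to Alwen et al.\ \cite{ACPRT}, and Pietrzak \cite{Pietrzak} applied it to proofs of space. These two works interleave the runs round by round. That controls the depth of a footprint, but its size can be exponential in its depth. Proposition~\ref{prop:width} below is a variant of their argument. Our new ingredient is the way we choose the pebbles and order the runs (Lemma~\ref{lem:price}). We know of no earlier reduction that preserves total work on general graphs.

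\paragraph{Separations.}
The gaps in \cite{ACKKPT} and \cite{dRER} are a factor of $1.5$ and, for memory-hard functions, a factor of $\Omega(\log N/\log\log N)$. The work closest to ours is Marszalik's \cite{Marszalik}. He introduced the game in which a table of labels is computed by rows and requested by columns, and he won it with the code-based induced matchings of Alon, Moitra and Sudakov \cite{AMS}. He proves no lower bound for general provers, and he suggests that richer encodings might gain more. Both of our separations use his game. For the status of pebbling reductions for data-dependent functions, see Blocki and Holman \cite{BH22,BH26}.

\paragraph{Index coding and matrix rank.}
Our notion of width is the analogue of the acyclic-subgraph bound in index coding \cite{BBJK}. Induced matchings were used for coded caching in \cite{STD}. Lemma~\ref{lem:geometric} is a variant of the geometric construction in \cite{AMS}. Lemma~\ref{lem:polynomial} uses the rank argument of Croot, Lev and Pach \cite{CLP}, in the spirit of the non-rigidity results of Alman and Williams \cite{AW}. We prove both lemmas in full.

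\paragraph{Proofs of space without pebbling.}
Other constructions avoid the assumption by relying on function inversion \cite{AACKPR} or on complexity-theoretic hardness \cite{BallGuan}.

\section{Model and Definitions}
\label{sec:model}
Logarithms are in base two. Throughout, $G$ is a DAG on $V=\{1,\dots,N\}$ whose edges go from smaller to larger nodes, and $\pa(v)$ is the set of parents of $v$.

\subsection{Labelings and Provers}
Let $\RO:\{0,1\}^*\to\{0,1\}^w$ be a random oracle. A \emph{labeling} assigns a word $\ell_v$ to each node. The \emph{prelabel} of $v$ is the string
\[
x_v:=\bigl(v,(\ell_u)_{u\in\pa(v)}\bigr),
\]
encoded unambiguously. The node $v$ is \emph{faulty} if $\ell_v\ne\RO(x_v)$, and $\Phi$ denotes the set of faulty nodes. We fix a finite set $\CC$ of \emph{challenges}. Each challenge names a set of nodes, and we write $c$ for that set as well.

\begin{definition}[Prover]
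An $(S,T)$-\emph{prover} is a pair of deterministic, computationally unbounded oracle algorithms.
\begin{enumerate}
\item $A_0$ makes at most $T_0$ queries, and outputs a labeling $\ell$ and a state $\sigma\in\{0,1\}^S$.
\item $A_1$ receives only $\sigma$ and a challenge $c$, and makes at most $T\ge1$ queries.
\end{enumerate}
The prover \emph{answers} $c$ if $A_1(\sigma,c)$ outputs $(\ell_v)_{v\in c}$.
\end{definition}

The labeling $\ell$ stands for the one to which the prover has committed. For a security parameter $\kappa>0$, put
\begin{equation}\label{eq:s}
\beta:=\log\Bigl(|\CC|\cdot N\cdot(T+1)\cdot\bigl(T_0+N(T+1)\bigr)\Bigr),
\qquad
s:=\Bigl\lfloor\frac{S+\kappa}{w-\beta}\Bigr\rfloor ,
\end{equation}
where we assume $w>\beta$. When $w\gg\beta$ and $S\gg\kappa$, the number $s$ is essentially the storage in words. Appendix~\ref{app:sampling} removes the dependence on $|\CC|$ and allows randomized provers.

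\subsection{Pebbling}
\begin{definition}[Footprint]
For $P,U\subseteq V$, the \emph{footprint} $\fp_P(U)$ is the set of nodes from which some directed path, possibly of length zero, reaches $U$ without containing a node of $P$.
\end{definition}

In the pebbling game, a node may be pebbled once all of its parents are. Starting from $P$, any strategy that pebbles $U$ must pebble every node of $\fp_P(U)$. Conversely, it suffices to pebble these nodes in increasing order. Hence the least work needed for a challenge $c$ is exactly $|\fp_{P\cup\Phi}(c)|$.

\subsection{Run Systems}
The following object records all that we use about a prover. One should think of $Q_c$ as the nodes computed by querying, and of $M_c$ as the nodes whose labels came from memory.

\begin{definition}[Run system]
A \emph{run system} on a DAG is a finite family of pairs $(Q_c,M_c)$ of disjoint sets of nodes, such that $\pa(v)\subseteq Q_c\cup M_c$ for every $v\in Q_c$. Run $c$ \emph{touches} the nodes of $Q_c\cup M_c$. The \emph{length} of the system is $\max_c|Q_c|$.
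\end{definition}

\begin{definition}[Width]
Given an ordering of the runs, a node $v$ is \emph{predicted} if some run touches it and the first such run $c$ has $v\in M_c$. The \emph{width} of the system is the largest number of predicted nodes over all orderings.
\end{definition}

Any run can be put first, so $|M_c|$ never exceeds the width.

\subsection{Small Storage Forces Small Width}
Fix the oracle and an answered challenge $c$. The $j$-th query of $A_1(\sigma,c)$ is step $j$, and the output is step $T+1$. Consider a node $u\notin\Phi$.
\begin{itemize}
\item It is \emph{derived} at a step whose query is $x_u$.
\item It is \emph{used} at a step whose query is $x_v$ for a non-faulty child $v$ of $u$. If $u\in c$, it is also used at step $T+1$.
\end{itemize}
Let $M_c$ consist of the nodes that are used at some step without having been derived at an earlier step. Let $Q_c$ consist of the derived nodes outside $M_c$. Every used or derived node is then touched. So these pairs form a run system on $G-\Phi$ of length at most $T$, and $c\setminus\Phi\subseteq Q_c\cup M_c$.

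\begin{proposition}[Width bound]
\label{prop:width}
With probability at least $1-2^{-\kappa}$ over the oracle, this run system has width at most $s$.
\end{proposition}

\begin{proof}
Let $k:=s+1$. We may assume $k\le N$. Suppose that some ordering has $k$ predicted nodes $v_1,\dots,v_k$. Let $c_i$ be the first run that touches $v_i$, and let $j_i$ be a step of that run at which $v_i$ is used before being derived. The \emph{hint} is the list of triples $(c_i,j_i,v_i)$, sorted by the position of $c_i$ in the ordering.

A decoder holding $\sigma$ and the hint runs $A_1(\sigma,c)$ once for each challenge in the hint, in the listed order. At step $j_i$ of run $c_i$, before submitting any pending query, it reads the label of $v_i$ from that query or from the output, and announces it as $y_i$. Then $y_i=\RO(x_{v_i})$, since $v_i$ is not faulty. Moreover, the decoder has not yet queried $x_{v_i}$: the earlier runs do not touch $v_i$, and the current run has not derived it.

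Now fix an arbitrary state and hint, independently of the oracle. Let $B$ run the decoder on them (announcing an arbitrary word if parsing fails), then run $A_0$, and finally query all prelabels of the labeling that $A_0$ outputs. It makes at most $T':=T_0+N(T+1)$ queries. If the state and hint arise as above, there are distinct positions $n_1,\dots,n_k\le T'$ such that, for each $i$, query $n_i$ of $B$ is new, comes after the announcement of $y_i$, and has answer $y_i$. For fixed positions this has probability at most $2^{-kw}$. A union bound over states, hints and positions bounds the failure probability by
\[
2^S\bigl(|\CC|(T+1)N\bigr)^k\,(T')^k\,2^{-kw}=2^{S-k(w-\beta)}\le2^{-\kappa}.\qedhere
\]
\end{proof}

\section{A Work-Preserving Pebbling Reduction}
\label{sec:reduction}

\begin{theorem}[Pebbling reduction]
\label{thm:reduction}
Fix a DAG, an $(S,T)$-prover and $\eps\in(0,1]$, and let $s$ be as in \eqref{eq:s}. With probability at least $1-2^{-\kappa}$ over the oracle, there is a set $P$ with
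\[
|P|\le\min\Bigl\{\frac{9s^2}{\eps},\ 15\,s\sqrt{\frac T\eps}\Bigr\}
\]
such that $|\fp_{P\cup\Phi}(c)|\le(1+\eps)T$ for every challenge $c$ that the prover answers.
\end{theorem}

\paragraph{Proof overview.}
Each run takes at most $s$ labels from memory. We can therefore afford to recompute all of them, provided that each adds at most $\eps T/s$ nodes to the footprint. We treat this number as the price of a pebble. Scanning the graph in order, we pebble a node exactly when its marginal cost to some run exceeds the price.

It remains to count the pebbles. We mark nodes at random, at a rate of about $1/T$, and we order the runs so that those whose footprints meet a mark latest come first. Suppose that $v$ was pebbled on account of run $c$. With probability $\Omega(\eps/s)$, the footprint of $v$ contains a mark while the earlier footprint of $c$ does not. In that case $c$ precedes every run that computes $v$, so $v$ is predicted. At most $s$ nodes can be predicted, so there are $O(s^2/\eps)$ pebbles. For the second bound, we first reduce the number of labels that each run takes from memory to $\sqrt{\eps T}$.

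\begin{lemma}[The price rule]
\label{lem:price}
Consider a run system of width at most $s$ and length at most $T$, where $T\ge1$. Let $P_0$ be a set of nodes and $R>0$ a number with $|M_c\setminus P_0|\le R$ for all $c$. For every $\eps>0$ there is a set $P\supseteq P_0$ with
\[
|P\setminus P_0|\le e\,s\Bigl(1+\frac{(1+\eps)R}{\eps}\Bigr)
\qquad\text{and}\qquad
|\fp_P(Q_c\cup M_c)|\le(1+\eps)T\quad\text{for all }c .
\]
\end{lemma}

\begin{proof}
Set the price to $\lambda:=\eps T/R$.

\medskip\noindent\textbf{Step 1: Choosing the pebbles.}
We decide whether $v\in P$ for $v=1,\dots,N$ in turn. Define
\[
D(v):=\{v\}\cup\bigcup_{u\in\pa(v)\setminus P}D(u),
\qquad
F_c(v):=\bigcup\bigl\{D(u):u<v,\ u\in Q_c\cup(M_c\setminus P)\bigr\}.
\]
Both sets depend only on decisions about nodes smaller than $v$. We put $v$ in $P$ if $v\in P_0$, or if some run $c$ satisfies
\begin{equation}\label{eq:witness}
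v\in M_c\qquad\text{and}\qquad|D(v)\setminus F_c(v)|>\lambda .
\end{equation}
Such a run is a \emph{witness} for $v$.

\medskip\noindent\textbf{Step 2: Bounding the work.}
For $v\notin P$ we have $D(v)=\fp_P(\{v\})$. Hence $\fp_P(Q_c\cup M_c)\subseteq F_c(N+1)$. The set $F_c(v+1)$ can differ from $F_c(v)$ in only two cases.
\begin{itemize}
\item If $v\in Q_c$, every parent $u\notin P$ of $v$ lies in $Q_c\cup(M_c\setminus P)$, so $D(u)\subseteq F_c(v)$. The set grows by at most one node.
\item If $v\in M_c\setminus P$, then $c$ is not a witness for $v$. The set grows by at most $\lambda$ nodes.
\end{itemize}
The first case occurs at most $T$ times and the second at most $R$ times. So for all $c$ and $v\le N+1$,
\begin{equation}\label{eq:work}
|F_c(v)|\le T+\lambda R=(1+\eps)T .
\end{equation}

\medskip\noindent\textbf{Step 3: Ordering the runs.}
Let $a:=(1+\eps)T/\lambda=(1+\eps)R/\eps$, and choose $\pi\in(0,1)$ with $(1-\pi)^\lambda=a/(a+1)$. Let $Y$ contain each node independently with probability $\pi$. Put
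\[
\tau_c:=\min\bigl\{u\in Q_c\cup(M_c\setminus P):D(u)\cap Y\ne\emptyset\bigr\},
\]
with $\tau_c=\infty$ if there is no such $u$. Order the runs by non-increasing $\tau_c$, breaking ties arbitrarily.

Fix $v\in P\setminus P_0$ and a witness $c$ for it. Let $E_v$ be the event that $Y$ misses $F_c(v)$ and meets $D(v)$. We claim that $E_v$ implies that $v$ is predicted.

Since $Y$ misses $F_c(v)$, we have $\tau_c\ge v$. Since $v\in M_c\cap P$, the node $v$ is not a candidate in the definition of $\tau_c$, so in fact $\tau_c>v$. On the other hand, every run $c'$ with $v\in Q_{c'}$ has $\tau_{c'}\le v$, because $Y$ meets $D(v)$. Thus $c$ touches $v$ and precedes every such $c'$. The first run that touches $v$ therefore takes it from memory, which proves the claim.

\medskip\noindent\textbf{Step 4: Bounding the storage.}
The sets $F_c(v)$ and $D(v)\setminus F_c(v)$ are disjoint and do not depend on $Y$. By \eqref{eq:witness} and \eqref{eq:work},
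\[
\Pr[E_v]\ \ge\ (1-\pi)^{(1+\eps)T}\bigl(1-(1-\pi)^\lambda\bigr)
=\Bigl(\frac a{a+1}\Bigr)^a\frac1{a+1}\ \ge\ \frac1{e(a+1)} .
\]
For every $Y$, at most $s$ nodes are predicted. Taking expectations gives $|P\setminus P_0|\le e(a+1)s$.
\end{proof}

The next lemma supplies the set $P_0$. It pebbles the nodes that come from memory often, relative to how often they are computed.

\begin{lemma}[Reducing the labels taken from memory]
\label{lem:thin}
In a run system of width at most $s$ and length at most $T$, for every $g>0$ there is a set $P_0$ with $|P_0|\le2(g+1)s$ and $|M_c\setminus P_0|\le2T/g$ for all $c$.
\end{lemma}

\begin{proof}
Let $\mu$ be a distribution on the runs, and put $p_v:=\Pr_{c\sim\mu}[v\in M_c]$ and $q_v:=\Pr_{c\sim\mu}[v\in Q_c]$. Order the runs by first appearance in an infinite sequence of independent samples from $\mu$, with the runs of probability zero last. A node with $p_v>0$ is predicted with probability $p_v/(p_v+q_v)$, so these ratios sum to at most $s$.

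Let $P_\mu:=\{v:p_v>q_v/g\}$. Each of its nodes has ratio above $1/(g+1)$, so $|P_\mu|\le(g+1)s$. Moreover,
\[
\mathbb E_{c\sim\mu}|M_c\setminus P_\mu|=\sum_{v\notin P_\mu}p_v\le\frac1g\sum_vq_v\le\frac Tg .
\]
Now consider $\mathbb E_{c\sim\mu}\sum_{v\in M_c}(1-z_v)$ as a function of $\mu$ and of a point $z$ in the polytope $\{z\in[0,1]^V:\sum_vz_v\le(g+1)s\}$. It is affine in each argument, and for every $\mu$ some $z$ makes it at most $T/g$. By the minimax theorem, a single $z$ satisfies $\sum_{v\in M_c}(1-z_v)\le T/g$ for all $c$. The set $P_0:=\{v:z_v\ge1/2\}$ has both required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Assume the event of Proposition~\ref{prop:width}, and work in the DAG $G-\Phi$. Since $c\setminus\Phi\subseteq Q_c\cup M_c$, it suffices to bound the footprint of $Q_c\cup M_c$ there. If $s=0$ or no challenge is answered, $P=\emptyset$ works. Otherwise we take the smaller of the following two sets.

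\emph{First bound.} Apply Lemma~\ref{lem:price} with $P_0=\emptyset$ and $R=s$. This gives
\[
|P|\le e\,s\,(1+2s/\eps)\le9s^2/\eps .
\]

\emph{Second bound.} Let $x:=\sqrt{T/\eps}\ge1$. Apply Lemma~\ref{lem:thin} with $g=2x$, and then Lemma~\ref{lem:price} with $R=T/x=\eps x$. This gives
\[
|P|\le2(2x+1)s+e\,s\,(1+2x)\le3(2+e)\,xs\le15xs .\qedhere
\]
\end{proof}

\begin{corollary}[Transfer of pebbling bounds]
\label{cor:transfer}
Let $t\ge2$. Suppose that for all sets $P,\Phi$ with $|P|\le p$ and $|\Phi|\le f$, at most a $\zeta$ fraction of the challenges satisfy $|\fp_{P\cup\Phi}(c)|\le t$. Consider a prover with $T\le t/2$ and
\[
s\le\max\Bigl\{\frac{\sqrt p}3,\ \frac p{11\sqrt t}\Bigr\}.
\]
Except with probability $2^{-\kappa}$, it either has more than $f$ faulty nodes or answers at most a $\zeta$ fraction of the challenges.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:reduction} with $\eps=1$ gives a set of at most $\min\{9s^2,15s\sqrt{t/2}\}\le p$ pebbles. Under it, every answered challenge has a footprint of size at most $t$.
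\end{proof}

\section{Optimality of the Reduction}
\label{sec:tight}
We now show that Theorem~\ref{thm:reduction} cannot be improved by any power of $\min\{s,\sqrt T\}$. The provers in this section and the next have no faulty nodes and work for every oracle. When we say that such a prover stores $s$ words, we mean $S\le sw$.

\subsection{The Butterfly and Table Schemes}
For $m=2^b$, the \emph{butterfly} $B_m$ has nodes $(a,t,j)$ with $a,t\in\{0,1\}^b$ and $0\le j\le2b$. For $j\ge1$, the node $(a,t,j)$ has two parents in layer $j-1$. One has the same pair $(a,t)$, and the other is obtained by flipping the $j$-th bit of the concatenation $t\|a$. Layer $0$ holds the $m^2$ inputs and layer $2b$ holds the $m^2$ outputs. Each output is a challenge.

\begin{lemma}[Pebbling butterflies]
\label{lem:butterfly}
Take $k$ disjoint copies of $B_m$, and replace each input by a path of $L\ge1$ nodes that ends in it. If $|P|\le km^2/4$, then at least half of the outputs have a footprint of size at least $Lm^2/2$.
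\end{lemma}

\begin{proof}
Within a copy, each source is joined to each output by exactly one path. Every node lies on exactly $m^2$ of these $km^4$ paths, so $P$ meets at most a quarter of them. Hence at least half of the outputs keep at least $m^2/2$ of their paths intact. The first $L$ nodes of each intact path lie in the footprint, and these segments are disjoint.
\end{proof}

Arrange the labels of the middle layer in a table, where $X[a,t]$ is the label of $(a,t,b)$. The first half of the butterfly acts within rows, so a row of $X$ can be computed from scratch with $m(b+1)$ queries. The second half acts within columns, so column $t$ yields all outputs $(\cdot,t,2b)$ with $mb$ queries. This is the table game of \cite{Marszalik}.

\begin{definition}[Table scheme]
An $(s,\rho)$-\emph{scheme} for an $m\times m$ table is a list of at most $s$ XORs of entries with the following property. For each column there is a set of at most $\rho$ rows such that every entry of the column is an XOR of listed words and of entries in those rows.
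\end{definition}

Given such a scheme, a prover stores the list. To answer a challenge, it recomputes the $\rho$ rows, decodes the column, and evaluates the second half of the butterfly on it. It uses at most $\rho m(b+1)+mb$ queries.

In both of our schemes, rows and columns are indexed by an abelian group of order $m$. Column $t$ uses the rows $t+H$ for a fixed set $H$. We write cells as $(t+\theta,t)$ and call $\theta$ the \emph{offset}. Only cells with offset outside $H$ need to be decoded.

\subsection{A Scheme with Nearly Linear Storage}
\begin{lemma}[After \cite{AMS}]
\label{lem:geometric}
Let $q\ge2$, $d\ge1$ and $m=q^d$. There is a $\bigl(32^dm,\ 2me^{-d/(2q^4)}\bigr)$-scheme.
\end{lemma}

\begin{proof}
Use the group $\mathbb Z_q^d$, and represent offsets by vectors in $\{0,\dots,q-1\}^d$. Let $\nu$ be the mean of $\|\theta\|_2^2$ over all offsets, and put
\[
H:=\bigl\{\theta:\bigl|\|\theta\|_2^2-\nu\bigr|\ge d/2\bigr\}.
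\]
By Hoeffding's inequality, $|H|\le2me^{-d/(2q^4)}$.

At most $2^d\binom{2d}d\le8^d$ integer vectors have $\ell_1$-norm at most $d$, so at most $8^d$ have squared Euclidean norm at most $d$. We can therefore greedily color the points $\lfloor\theta/2\rfloor$ with $8^d$ colors so that distinct points of the same color have squared distance greater than $d$.

Give each cell $(t+\theta,t)$ with $\theta\notin H$ the \emph{class}
\[
\Bigl(t+\lfloor\theta/2\rfloor\bmod q,\quad\theta\bmod2,\quad\|\theta\|_2^2,\quad\text{the color of }\lfloor\theta/2\rfloor\Bigr).
\]
Outside $H$ the squared norm takes at most $d$ values, so there are at most $m\cdot2^d\cdot d\cdot8^d\le32^dm$ classes. We store the XOR of each class.

Let $(t+\theta,t)$ and $(t'+\theta',t')$ be distinct cells of one class. Then $\theta\ne\theta'$, since otherwise $t=t'$ as well. The parities agree, so $(\theta-\theta')/2=\lfloor\theta/2\rfloor-\lfloor\theta'/2\rfloor$. This vector is nonzero, so its squared norm exceeds $d$. It also equals $t'-t$ modulo $q$, so the second cell lies in row $t+(\theta+\theta')/2$. The midpoint $(\theta+\theta')/2$ lies in $\{0,\dots,q-1\}^d$, and the parallelogram law gives
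\[
\Bigl\|\frac{\theta+\theta'}2\Bigr\|_2^2=\|\theta\|_2^2-\Bigl\|\frac{\theta-\theta'}2\Bigr\|_2^2<\Bigl(\nu+\frac d2\Bigr)-d .
\]
So the midpoint belongs to $H$. All other cells in the class of $(t+\theta,t)$ thus lie in the rows $t+H$, and XORing them out of the stored word recovers $X[t+\theta,t]$.
\end{proof}

\subsection{The Matching Lower Bound}
\begin{theorem}[Optimality]
\label{thm:tight}
For every $\gamma\in(0,1)$ there are $\delta>0$ and $r_0$ such that the following holds for all integers $s,T$ with $r:=\min\{s,\sqrt T\}\ge r_0$. There is a DAG of in-degree two, with single-node challenges, such that:
\begin{enumerate}
\item some prover stores $s$ words and answers every challenge with at most $T$ queries;
\item for every $P$ with $|P|\le sr^{1-\gamma}$, at least half of the challenges have $|\fp_P(c)|\ge r^\delta T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a power of two $q$ with $\log q\ge20/\gamma$, and put $\eta:=1/(2q^4\ln q)$. Let $m=2^b$ be the largest power of $q$ with $m^{1+\gamma/4}\le r$. Then $m\ge r^{1-\gamma/4}/q$. Lemma~\ref{lem:geometric} gives a scheme with at most $m^{1+\gamma/4}\le r$ words and at most $\rho:=2m^{1-\eta}$ rows. For large $r$,
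\[
W:=(\rho+1)\,m\,(b+1)\le m^{2-\eta/2}\le T .
\]
Take the graph of Lemma~\ref{lem:butterfly} with $k:=\lfloor s/r\rfloor\ge s/(2r)$ and $L:=\lfloor T/W\rfloor\ge T/(2W)$.

\emph{The prover.} It stores the scheme for each copy, which takes at most $kr\le s$ words. A row now costs $m(L+b)$ queries, so a challenge costs at most
\[
\rho\,m(L+b)+mb\le WL\le T .
\]

\emph{The pebbling bound.} For large $r$,
\[
\frac{km^2}4\ge\frac{s\,r^{1-\gamma/2}}{8q^2}\ge sr^{1-\gamma},
\]
so Lemma~\ref{lem:butterfly} applies to $P$. At least half of the challenges have a footprint of size at least $Lm^2/2\ge Tm^{\eta/2}/4$. Since $m\ge r^{3/4}/q$, this exceeds $r^{\eta/4}T$ for large $r$. We take $\delta:=\eta/4$.
\end{proof}

The claim about the plain butterfly in the introduction follows from Lemma~\ref{lem:geometric} and the case $k=L=1$ of Lemma~\ref{lem:butterfly}.

\section{Combined Cost and Memory-Hard Functions}
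\label{sec:sum}

\subsection{A Scheme from Low-Degree Polynomials}
To save storage and work at the same rate, we replace disjoint XORs by a linear code. Let $h_2$ denote binary entropy. We use the bound $\sum_{j\le\alpha k}\binom kj\le2^{kh_2(\alpha)}$ for $\alpha\le1/2$, together with the values $h_2(0.29)<0.869$ and $h_2(0.21)<0.742$.

\begin{lemma}
\label{lem:polynomial}
For every $m=2^b$ there is a $(2m^{1.871},\,2m^{0.869})$-scheme.
\end{lemma}

\begin{proof}
Use the group $\mathbb F_2^b$, and write $|\cdot|$ for Hamming weight. Let $H$ consist of the vectors within distance $0.29b$ of the all-zero or the all-one vector. Then $|H|\le2m^{0.869}$. We treat each offset $\theta\notin H$ separately, and write $x(t):=X[t+\theta,t]$.

\medskip\noindent\textbf{Step 1: Decoding.}
Write $\theta=z+u$, where $z$ is the all-zero or the all-one vector and $k:=|u|\le b/2$. Since $\theta\notin H$, we have $k>0.29b$. Let $U$ be the $k$-dimensional subspace of vectors supported within the support of $u$. Let $n$ be the largest integer below $k-0.29b$, and define on $U$ the $\mathbb F_2$-polynomial
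\[
f(y):=\sum_{I\subseteq\mathrm{supp}(u),\ |I|\le n}\ \prod_{i\in I}y_i .
\]
If $|y|\le n$, then $f(y)=2^{|y|}\bmod2$. So $f(0)=1$, and every other $y$ with $f(y)=1$ has $|y|\ge k-0.29b$. Put
\[
Z(t):=\bigoplus_{y\in U:\ f(y)=1}x(t+y).
\]
The term $y=0$ is the wanted entry $x(t)$. Every other term lies in row $t+z+(u+y)$, and $|u+y|=k-|y|\le0.29b$, so that row belongs to $t+H$. Hence $x(t)$ is an XOR of $Z(t)$ and entries in the rows $t+H$.

\medskip\noindent\textbf{Step 2: Storage.}
On each coset of $U$, the linear map $x\mapsto Z$ has matrix $\bigl(f(y+y')\bigr)_{y,y'\in U}$. Every monomial of $f(y+y')$ has degree at most $n/2$ in $y$ or degree at most $n/2$ in $y'$. Grouping the monomials by this low-degree factor, as in \cite{CLP}, bounds the rank by
\[
2\sum_{j\le n/2}\binom kj\le2\cdot2^{k-k\psi(0.29b/k)},
\qquad\text{where}\quad
\psi(\xi):=1-h_2\Bigl(\frac{1-\xi}2\Bigr).
\]
The function $\psi$ is convex and $\psi(0)=0$, so $\psi(\xi)/\xi$ is non-decreasing. Since $k\le b/2$,
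\[
k\,\psi(0.29b/k)\ge\frac b2\,\psi(0.58)=\frac b2\bigl(1-h_2(0.21)\bigr)\ge0.129\,b .
\]
There are $m/2^k$ cosets, so the linear forms $Z(t)$ span a space of dimension at most $2m^{0.871}$. We store a basis of it. Summing over the at most $m$ offsets proves the lemma.
\end{proof}

\subsection{The Sum of Storage and Work}
\begin{theorem}[Combined cost]
\label{thm:sum}
\leavevmode
\begin{enumerate}
\item For every $N$-node DAG and every prover, with probability at least $1-2^{-\kappa}$ there is a set $P$ such that every answered challenge satisfies
\[
|P|+|\fp_{P\cup\Phi}(c)|\le7N^{1/3}(s+T).
\]
\item On $B_m$, which has $N=m^2(2\log m+1)$ nodes, some prover answers every challenge with $s+T=O(m^{1.871})$. Every set $P$ satisfies $|P|+\mathbb E_c|\fp_P(c)|\ge m^2/4$ for a uniform challenge $c$. The ratio is $\Omega(N^{1/16})$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, let $C:=s+T$. Theorem~\ref{thm:reduction} with $\eps=1$ gives cost at most $15s\sqrt T+2T\le15C^{3/2}$, while $P=V$ gives cost $N$. The smaller of the two is at most
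\[
N^{1/3}\bigl(15C^{3/2}\bigr)^{2/3}\le7N^{1/3}C .
\]

For the second part, Lemma~\ref{lem:polynomial} gives $s\le2m^{1.871}$ and $T=O(m^{1.869}\log m)$. If $|P|\le m^2/4$, then Lemma~\ref{lem:butterfly} with $k=L=1$ gives $\mathbb E_c|\fp_P(c)|\ge m^2/4$. The ratio is $\Omega(m^{0.129})$, and $0.129/2>1/16$.
\end{proof}

\subsection{Data-Dependent Memory-Hard Functions}
We append to $B_m$ a path $z_0,\dots,z_N$, where $N$ is the number of nodes of $B_m$. Each $z_i$ with $i\ge1$ has a second parent. It is the output of $B_m$ indexed by the first $2\log m$ bits of the label of $z_{i-1}$. The function's input, of $O(w)$ bits, is prefixed to every oracle query, and its value is the label of $z_N$. We assume $w\ge\log N$.

In the \emph{dynamic pebbling game} \cite{BH22}, the second parent of $z_i$ is a fresh uniform output, revealed when $z_{i-1}$ is first pebbled. The game starts with no pebbles. In each round the player may remove any pebbles, and may pebble any nodes whose parents were pebbled in the previous round. The goal is to pebble $z_N$, and the cost is the number of pebbles summed over all rounds. For an algorithm that makes rounds of parallel oracle queries, the \emph{cumulative memory cost} \cite{AS} is its memory in words, including queries and answers, summed over all rounds.

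\begin{corollary}
\label{cor:mhf}
Every dynamic pebbling strategy for this graph has expected cost at least $Nm^2/4=\Omega(N^2/\log N)$. For every oracle, the function can be computed with cumulative memory cost $O(Nm^{1.871}\log m)$. The ratio is $\Omega(N^{1/16})$.
\end{corollary}

\begin{proof}
Let $t_i$ be the first round in which $z_i$ is pebbled. Fix $i\ge1$, and let $P$ be the set of pebbles in round $t_{i-1}$. The second parent $c$ of $z_i$ is uniform and independent of $P$. Every node of $\fp_P(c)$ must be pebbled strictly between rounds $t_{i-1}$ and $t_i$. So rounds $t_{i-1},\dots,t_i-1$ cost at least $|P|+|\fp_P(c)|$, whose expectation is at least $m^2/4$ by Theorem~\ref{thm:sum}. These intervals of rounds are disjoint, which proves the first claim.

The algorithm first computes the table $X$ one layer at a time, at cost $O(m^2\log m)$. It then keeps only the words of Lemma~\ref{lem:polynomial}. For each $i$, it recomputes the required rows in parallel, decodes the column, and evaluates the second half of the butterfly and then $z_i$. This takes $O(\log m)$ rounds with $O(m^{1.871})$ words in each. The ratio of the two costs is $\Omega(m^{0.129}/\log m)=\Omega(N^{1/16})$.
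\end{proof}

\appendix
\section{Large Challenge Spaces and Randomized Provers}
\label{app:sampling}
A verifier usually requests many labels at once, so $\log|\CC|$ may be comparable to $w$. Sampling removes this term from \eqref{eq:s}. It also handles randomized provers: we fix the coins of $A_0$ and regard the coins of $A_1$ as part of the challenge.

\begin{proposition}
Let $\mathcal D$ be any distribution on challenges, let $\zeta\in(0,1)$, and define $s$ as in \eqref{eq:s} with $n:=\lceil(N+\kappa)/\zeta\rceil$ in place of $|\CC|$. With probability at least $1-2^{1-\kappa}$ over the oracle, some set $P$ obeying the size bound of Theorem~\ref{thm:reduction} satisfies
\[
\Pr_{c\sim\mathcal D}\bigl[c\text{ is answered and }|\fp_{P\cup\Phi}(c)|>(1+\eps)T\bigr]\le\zeta .
\]
\end{proposition}

\begin{proof}
Draw $n$ challenges from $\mathcal D$, independently of the oracle. By Theorem~\ref{thm:reduction}, except with probability $2^{-\kappa}$, there is a set $P$ of the required size for which no sampled challenge falls in the displayed event.

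Now fix the oracle. If a set violates the displayed inequality, the probability that no sample falls in its event is at most $(1-\zeta)^n\le2^{-N-\kappa}$. There are at most $2^N$ sets, so except with probability $2^{-\kappa}$ no violating set passes all the samples. Outside these two exceptional events, $P$ satisfies the inequality. This conclusion does not refer to the sample, so it holds with the stated probability over the oracle alone.
\end{proof}

\end{document}
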